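\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{xcolor,ytableau}
\ytableausetup{centertableaux,boxsize=1.1em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sk}{/\!\!/}
\newcommand{\ab}{{\alpha\sk\beta}}
\newcommand{\SYRT}{\mathrm{SYRT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tl}{\vartriangleleft}

\begin{document}

\title[Summands of skew $0$-Hecke modules]{Indecomposable summands of $0$-Hecke modules for skew Young row-strict quasisymmetric Schur functions}
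\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every skew shape, we decompose the $0$-Hecke module for the skew Young row-strict quasisymmetric Schur function into indecomposable summands, and we classify the shapes whose module is indecomposable. This extends the classification of Bardwell and Searles for straight shapes. The proof rests on a theorem that counts the summands of an induction product of arbitrary indecomposable $0$-Hecke modules. We also decompose the skew modules of Tewari and van Willigenburg, and prove a conjecture of Kim, Lee and Oh on modules for skew Schur functions.
\end{abstract}

\maketitle

\section{Introduction}

Several bases of the algebra of quasisymmetric functions are modelled on the Schur functions. Among them are the \emph{quasisymmetric Schur functions} \cite{HLMvW} and the \emph{Young row-strict quasisymmetric Schur functions} \cite{MN}. Like the Schur functions, both families have skew versions \cite{BLvW,MN}.

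The \emph{quasisymmetric characteristic} \cite{DKLT} assigns a quasisymmetric function to each module of a $0$-Hecke algebra. Tewari and van Willigenburg \cite{TvW} found modules whose characteristics are the straight and skew quasisymmetric Schur functions. Bardwell and Searles \cite{BS} found modules $\bR_\alpha$ for the straight Young row-strict functions. Each of these modules has a basis of tableaux, and is a direct sum of submodules indexed by equivalence classes of tableaux. The characteristic does not detect whether these submodules decompose further.

For straight shapes the answer is known. The main theorem of \cite{BS} states that $\bR_\alpha$ is indecomposable exactly when the composition $\alpha$ is \emph{simple}. K\"onig \cite{Kon} proved that every class gives an indecomposable submodule of the straight modules of \cite{TvW}, and Choi, Kim, Nam and Oh \cite{CKNO} extended this to permuted tableaux. Jung, Kim, Lee and Oh \cite{JKLO} transferred these results to $\bR_\alpha$, and showed that all the summands are \emph{weak Bruhat interval modules}.

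Less is known for skew shapes, where the submodule of a single class can decompose \cite{Kon}. The same issue arises for the modules $X_{\lambda/\mu}$ that Kim, Lee and Oh \cite{KLO} attach to skew Schur functions. They showed that $X_{\lambda/\mu}$ is indecomposable for connected shapes, and conjectured that a disconnected shape gives a decomposable module only when it contains a disconnected ribbon.

In this paper we treat all skew shapes $\ab$. We define modules $\bR_\ab$ and show that every class contributes exactly $2^k$ indecomposable summands, where $k$ is the number of pairs of consecutive components of the shape that are both ribbons. We give the summands explicitly, and deduce that $\bR_\ab$ is indecomposable if and only if the shape is simple and $k=0$ (Theorem~\ref{thm:main}). The same method decomposes the skew modules of \cite{TvW} and proves the conjecture of \cite{KLO}.

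Two of the steps apply well beyond tableaux. Theorem~\ref{thm:product} counts the summands of an induction product of arbitrary indecomposable modules. Corollary~\ref{cor:reduction} reduces the indecomposability problem for all weak Bruhat interval modules to connected posets. We do not solve that problem for every connected poset, and Example~\ref{ex:exotic} shows that a natural guess for the answer is false.

Section 2 collects background on tableaux, $0$-Hecke algebras and poset modules. In Section 3 we construct $\bR_\ab$, describe its classes by posets, and determine when there is only one class. Section 4 contains the decomposition theorem and its consequences.

\section{Background}

\subsection{Quasisymmetric functions}

The diagram $D(\alpha)$ of a composition $\alpha$ has $\alpha_r$ left-justified cells in row $r$. Rows are numbered upwards, and $(c,r)$ is the cell in column $c$ and row $r$. Let $\beta$ be a composition, possibly empty and padded with zeros, such that $D(\beta)\subsetneq D(\alpha)$. The cells of $D(\beta)$ are \emph{inner}, and the other cells of $D(\alpha)$ are \emph{skew}. Let $n$ be the number of skew cells.

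A \emph{standard Young row-strict tableau} of shape $\ab$ \cite{MN} is a bijective filling $T$ of the skew cells by $1,\dots,n$ that satisfies the rules below. We set $T=0$ on inner cells and $T=\infty$ outside $D(\alpha)$.
\begin{itemize}
\item[(R1)] The skew cells of each row increase from left to right.
\item[(R2)] The skew cells of column $1$ increase upwards.
\item[(R3)] If $(c+1,r)$ is skew, $c\ge1$, $s>r$ and $T(c,s)<T(c+1,r)$, then $T(c+1,s)<T(c+1,r)$.
\end{itemize}
Write $\SYRT(\ab)$ for the set of these tableaux. We call $\ab$ a \emph{skew shape} if this set is nonempty. Let $\Des(T)$ be the set of $i$ such that $i+1$ lies strictly right of $i$. The skew Young row-strict quasisymmetric Schur function is
\[\mathcal R_\ab=\sum_{T\in\SYRT(\ab)}F_{\Des(T)},\]
where $F_S$ is the fundamental quasisymmetric function of degree $n$ indexed by $S\subseteq\{1,\dots,n-1\}$.

\subsection{$0$-Hecke algebras}

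The complex algebra $H_n=H_n(0)$ is generated by idempotents $\pi_1,\dots,\pi_{n-1}$ subject to the braid relations of type $A$. All modules are finite-dimensional, and an $H_n$-module has \emph{degree} $n$. The simple modules are one-dimensional, with each $\pi_i$ acting by $0$ or $1$ \cite{Nor}. The characteristic $ch$ is additive on exact sequences, and sends a simple module to $F_S$, where $S$ is the set of $i$ for which $\pi_i$ acts by $0$.

The \emph{induction product} of modules of degrees $m$ and $m'$ is
\[N\boxtimes N'=H_{m+m'}\otimes_{H_m\otimes H_{m'}}(N\otimes N').\]
It has dimension $\binom{m+m'}{m}\dim N\dim N'$. We write $\one$ for the one-dimensional module of $H_1=\C$.

\subsection{Poset modules}

A \emph{labelled poset} is a finite poset $(P,\le)$ with an additional total order $\prec$. Its elements are \emph{letters} and its linear extensions $w=w_1\cdots w_n$ are \emph{words}. Position $i$ is a \emph{rise} of $w$ if $w_i\prec w_{i+1}$, and a \emph{fall} otherwise. Similarly, a relation $p<q$ is \emph{rising} if $p\prec q$, and \emph{falling} otherwise.

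The words form a basis of an $H_n$-module $M(P)$, with
\[\pi_iw=\begin{cases}
w&\text{if $i$ is a fall},\\
0&\text{if $i$ is a rise and $w_i<w_{i+1}$},\\
s_iw&\text{if $i$ is a rise and $w_i,w_{i+1}$ are incomparable}.
\end{cases}\]
Here $s_i$ swaps the letters in positions $i$ and $i+1$, and we call a step of the third kind an \emph{exchange}. Up to conventions, these modules are due to Duchamp, Hivert and Thibon \cite{DHT}; see also \cite{KLO}.

We call $P$ \emph{regular} if, whenever $p<q$ and $z$ lies between $p$ and $q$ in the order $\prec$, we have $p<z$ or $z<q$. Induced subposets of a regular poset are regular, and its connected components are intervals for $\prec$. A \emph{ribbon} is a labelled poset whose covering pairs are exactly the pairs consecutive in $\prec$. We use the following standard facts.
\begin{itemize}
\item[(M1)] The words of $P$ form an interval in weak order if and only if $P$ is regular \cite[Theorem 6.8]{BW}. Thus the modules of regular posets are the weak Bruhat interval modules of \cite{JKLO}. A regular poset has a \emph{source} word $\sigma$, in which every incomparable pair appears in $\prec$-increasing order. Every word is obtained from $\sigma$ by exchanges.
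\item[(M2)] If $P$ is regular with components $P_1\prec\dots\prec P_s$, then $M(P)\cong M(P_1)\boxtimes\dots\boxtimes M(P_s)$ \cite{DHT,JKLO}.
\item[(M3)] The indecomposable projective modules are the modules $M(Z)$ with $Z$ a ribbon \cite{Nor,JKLO}. For ribbons $Z$ and $Z'$ we have $M(Z)\boxtimes M(Z')\cong M(Z_1)\oplus M(Z_2)$. Here $Z_1$ and $Z_2$ are the two ribbons formed by adding a relation, in either direction, between the $\prec$-last letter of $Z$ and the $\prec$-first letter of $Z'$.
\end{itemize}

\section{Modules for skew Young row-strict quasisymmetric Schur functions}

In this section we construct $\bR_\ab$ and write it as a direct sum of poset modules. We then read off from the shape the features of these posets that govern the decomposition.

\subsection{The action and a direct sum decomposition}

Let $\bR_\ab$ be the complex span of $\SYRT(\ab)$. We apply the rule of \cite{BS} to skew tableaux. Thus $\pi_iT=T$ if $i\notin\Des(T)$, and $\pi_iT=0$ if $i+1$ is in the cell immediately right of $i$. In all other cases $\pi_i$ swaps the entries $i$ and $i+1$.

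As in \cite{TvW,BS}, two tableaux lie in the same \emph{class} if they order the skew cells of each column in the same way. Write $\bR_\ab^E$ for the span of a class $E$.

Suppose that the skew cells of each column have been totally ordered. Let $r<s$ and $c\ge1$, with $(c+1,r)$ skew and $(c,s)\in D(\alpha)$. We say that row $s$ \emph{waits for} row $r$ in column $c+1$ if $(c+1,s)$ is either outside $D(\alpha)$ or a skew cell that comes after $(c+1,r)$. Rule (R3) says precisely that in this situation $(c,s)$ is skew and $T(c+1,r)<T(c,s)$.

For a class $E$, let $P_E$ be the poset on the skew cells generated by
\begin{itemize}
\item[(G1)] the order of each column;
\item[(G2)] $(c,r)<(c+1,r)$, when both cells are skew;
\item[(G3)] $(c+1,r)<(c,s)$, when $s$ waits for $r$ in column $c+1$.
\end{itemize}
The map $T\mapsto T^{-1}(1)\cdots T^{-1}(n)$ is then a bijection from $E$ to the words of $P_E$.

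Call a labelled poset \emph{layered} if its letters are divided into columns, indexed by integers, so that:
\begin{itemize}
\item each column is a chain;
\item each covering pair lies in one column or in two adjacent columns;
\item $\prec$ lists the columns from left to right, and lists each column from its greatest letter to its least.
\end{itemize}
We write $p^-$ and $p^+$ for the predecessor and successor of $p$ in the chain forming its column. We label $P_E$ so that it is layered.

\begin{lemma}\label{lem:regular}
Layered posets are regular.
\end{lemma}
\begin{proof}
Let $z$ lie between $p<q$ in the order $\prec$, and take a saturated chain from $p$ to $q$. We may assume that $z$ is not on the chain. Then $z$ lies $\prec$-between the ends of some step $p'\lessdot q'$. These ends are in adjacent columns, one of which contains $z$. If it is the left column, then $z$ is less than the end in that column, so $z<q$. If it is the right column, then $z$ is greater than the end in that column, so $p<z$.
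\end{proof}

\begin{proposition}\label{prop:module}
The operators $\pi_i$ make $\bR_\ab$ an $H_n$-module with characteristic $\mathcal R_\ab$. Moreover $\bR_\ab=\bigoplus_E\bR^E_\ab$, and $\bR^E_\ab\cong M(P_E)$.
\end{proposition}
\begin{proof}
The rises of the word of $T$ are the elements of $\Des(T)$. Comparable letters at a rise form a rising cover, and a rising cover must be a relation (G2). So on each class the operators agree with those of $M(P_E)$. An exchange increases the number of $\prec$-inversions. Filtering by this number gives one composition factor, with characteristic $F_{\Des(T)}$, for each $T$.
\end{proof}

\subsection{Components and ribbons}

A layered poset is \emph{tame} if every cover $v\lessdot u$ with $u$ in the column to the left of $v$ has the following two properties.
\begin{itemize}
\item[(T1)] The letter $u$ is comparable with every letter in the column of $v$.
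\item[(T2)] If $u^-$ exists and is incomparable with $v$, then $u^-<z<u$ for some $z$ in the column to the left of $u$.
\end{itemize}
The words ``higher'' and ``lower'' will always refer to rows of the diagram.

\begin{lemma}\label{lem:tame}
Let $E$ be a class.
\begin{itemize}
\item[(a)] If $u$ is in column $c$, $v$ is in column $c+1$, and $u$ is weakly higher than $v$, then $u$ and $v$ are comparable in $P_E$.
\item[(b)] Suppose that $v<v'$ lie in the same column, other than column $1$, and that $v'$ is higher than $v$. Then the cell $a$ immediately left of $v'$ is skew, and $v<a<v'$.
\item[(c)] The poset $P_E$ is tame.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If the rows agree, use (G2). If the row of $u$ waits for that of $v$, then $v<u$. Otherwise the cell right of $u$ precedes $v$, so $u<v$.

(b) The row of $v'$ waits for the row of $v$, so (G3) and (G2) apply.

(c) The cover $v\lessdot u$ is a relation (G3), so $u$ is higher than $v$. For (T1) it suffices to show that $u<v^+$ whenever $v^+$ exists. If $u$ is weakly higher than $v^+$, they are comparable by (a), and $v^+<u$ would contradict $v\lessdot u$. Otherwise (b) gives $v<a<v^+$ with $a$ in the column of $u$. Since $u$ covers $v$, we get $u\le a<v^+$.

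In (T2), part (a) shows that $u^-$ is lower than $v$, and hence lower than $u$. If $u$ were in column $1$, the cell left of $v$ would be skew and, by (R2), greater than $u^-$. This would give $u^-<v$. So $u$ is not in column $1$, and (b) applies to $u^-<u$.
\end{proof}

Say that columns $c$ and $c+1$ are \emph{linked} if some skew cell of column $c$ is weakly higher than some skew cell of column $c+1$. The links divide the skew cells into \emph{components}, each occupying a run of consecutive columns. We order the components from left to right. By Lemma~\ref{lem:tame}(a) and the form of (G2) and (G3), they are the connected components of $P_E$ for every class $E$.

A component is a \emph{ribbon} if each pair of adjacent columns $c,c+1$ in it satisfies one of the following.
\begin{itemize}
\item[(i)] No row has a skew cell in both columns.
\item[(ii)] The highest skew cell of column $c$ is in the same row as the lowest skew cell of column $c+1$. If $c=1$, it is the only skew cell of column $1$.
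\end{itemize}

\begin{lemma}\label{lem:ribbon}
For any class $E$, a component of $\ab$ is a ribbon if and only if it is a ribbon as a labelled subposet of $P_E$.
\end{lemma}
\begin{proof}
For adjacent columns $c,c+1$ of the component, let $u$ be the least letter of column $c$ and $v$ the greatest letter of column $c+1$. These are consecutive in $\prec$. So the subposet is a ribbon exactly when, for every $c$, the only cover between the two columns joins $u$ and $v$.

Suppose the component is a ribbon. In each of its columns other than column $1$, only the lowest skew cell can have a skew cell on its left. By Lemma~\ref{lem:tame}(b), such a column is ordered from highest to lowest.

In case (i), $u$ is higher than $v$. For $c>1$ this holds because the columns are linked, and for $c=1$ because the row of $v$ contains an inner cell. There is no relation (G2) between the columns, so Lemma~\ref{lem:tame}(a) gives $v<u$. In case (ii) there is no relation (G3) between the columns, and $u<v$ is the only relation (G2). In both cases the only cover between the columns joins $u$ and $v$.

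Conversely, suppose this is the only cover. If it is falling, there is no relation (G2) between the columns, and (i) holds. If it is rising, then $u$ and $v$ share a row and are the only comparable pair from the two columns. Lemma~\ref{lem:tame}(a) and (R2) then give (ii).
\end{proof}

\subsection{Simple skew shapes}

Order the rows by setting $r\tl s$ in each of the following cases:
\[\beta_r>\beta_s;\qquad \beta_r=\beta_s>0\text{ and }r>s;\qquad \beta_r=\beta_s=0\text{ and }r<s.\]
An \emph{obstruction} is a pair of rows $r<r'$ such that:
\begin{itemize}
\item $r\tl r'$ and $\max(\beta_r,1)<\alpha_r\le\alpha_{r'}$;
\item every row $s$ with $r\tl s\tl r'$ has $\alpha_s<\alpha_r$, and has $\alpha_s<\alpha_r-1$ if $s>r$.
\end{itemize}
We call $\ab$ \emph{simple} if it has no obstruction.

When $\beta$ is empty, $\tl$ is the usual order. Simplicity then says that any rows $r<r'$ with $2\le\alpha_r\le\alpha_{r'}$ have a row of length $\alpha_r-1$ between them. This is the definition used in \cite{BS}, following \cite{TvW}.

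\begin{proposition}\label{prop:simple}
Every skew shape has a class $E_0$ in which each column is ordered by $\tl$. It is the only class if and only if the shape is simple.
\end{proposition}
\begin{proof}
Consider column orders that satisfy (R2). We claim that they come from a tableau if and only if the following holds.
\begin{itemize}
\item[(A)] Whenever $s$ waits for $r$ in column $c+1$, the cell $(c,s)$ is skew. It comes after every skew cell $(c,t)$ for which $(c+1,t)$ is a skew cell weakly preceding $(c+1,r)$.
\end{itemize}
Necessity follows from (G1)--(G3). Conversely, assume (A) and take a shortest cycle in these relations. It enters its rightmost column by (G2) and leaves by (G3). Condition (A) replaces that stretch by a single step (G1), which is a contradiction. This proves the claim.

Applying (A) one column at a time gives the following property of every class.
\begin{itemize}
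\item[(B)] Let $r<s$ and $c\ge\max(\beta_r,1)$, and suppose that $(c,s)$ is inner or precedes the skew cell $(c,r)$. Then for $c<d\le\alpha_r$, the cell $(d,s)$ lies in $D(\alpha)$, and is inner or precedes $(d,r)$.
\end{itemize}
If $r<s$ and $s\tl r$, we may take $c=\beta_s$. So in this case $\alpha_s\ge\alpha_r$, and $s$ precedes $r$ in every column where both have skew cells.

Now order every column by $\tl$, and suppose that $s$ waits for $r$ in column $c+1$. The previous paragraph shows that $r\tl s$. As $r<s$, either $\beta_s<\beta_r\le c$ or $\beta_s=0$, so $(c,s)$ is skew. The rest of (A) follows from the transitivity of $\tl$. Hence $E_0$ exists.

Let $r<r'$ be an obstruction and put $c+1=\alpha_r$. The cells of rows $r$ and $r'$ are consecutive in the order of column $c+1$, and we reverse them. Between columns $c$ and $c+1$, the only new requirement in (A) is that $r'\tl s$ whenever $s$ waits for $r$. Such a row has $s>r$, $s\ne r'$, $r\tl s$ and $\alpha_s\ge\alpha_r-1$, so the requirement holds. Between columns $c+1$ and $c+2$, condition (A) never involves $t=r$, so it still holds. We obtain a second class.

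Conversely, let $E\ne E_0$, and let $c+1\ge2$ be the first column where they differ. Then $E$ reverses two rows $r\tl r'$ that are consecutive in the $\tl$-order of this column. By (B) we have $r<r'$ and $\alpha_r\le\alpha_{r'}$. Any row $s$ with $r\tl s\tl r'$ has $\beta_s\le c$ and no skew cell in column $c+1$, so $\alpha_s\le c<\alpha_r$.

Suppose that such a row has $s>r$ and $\alpha_s=\alpha_r-1$. Then $\alpha_s=c$, so $s$ waits for $r$. The cell $(c,r')$ is skew because $r<r'$ and $r\tl r'$. So (A) with $t=r'$ gives $r'\tl s$, a contradiction. Hence $r<r'$ is an obstruction.
\end{proof}

\section{Classification of indecomposability}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $\ab$ be a skew shape, and let $k$ be the number of pairs of consecutive components that are both ribbons.
\begin{enumerate}
\item For every class $E$, the module $\bR_\ab^E$ is a direct sum of exactly $2^k$ indecomposable modules, which are pairwise nonisomorphic. They are the modules $M(P)$, where $P$ is obtained from $P_E$ by joining each of the $k$ pairs in one of the two ways in \textup{(M3)}.
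\item The module $\bR_\ab$ is indecomposable if and only if $\ab$ is simple and $k=0$.
\end{enumerate}
\end{theorem}

A straight shape has a single component. So when $\beta$ is empty, (2) is \cite[Theorem 4.1]{BS}, and (1) is the result obtained in \cite{JKLO} from \cite{Kon,CKNO}.

\begin{example}
The simple shapes $(2,4)\sk(1,2)$ and $(3,3,4)\sk(1,1,3)$ are shown below, with inner cells shaded.
\[
\begin{ytableau} *(lightgray)&*(lightgray)&{}&{}\\ *(lightgray)&{}\end{ytableau}
\qquad\qquad
\begin{ytableau} *(lightgray)&*(lightgray)&*(lightgray)&{}\\ *(lightgray)&{}&{}\\ *(lightgray)&{}&{}\end{ytableau}
\]
Each has two components. In the first shape both are ribbons, and the module has summands of dimensions $1$ and $2$. In the second the square is not a ribbon, so the module, of dimension $10$, is indecomposable.
\end{example}

We first show that each component gives an indecomposable module. We then determine how induction products decompose.

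\subsection{Connected posets}

As in \cite{Kon,BS}, we study endomorphisms by comparing descents. However, we only need their diagonal entries. Let $P$ be regular and $f\in\End\,M(P)$. Write $[v]f(u)$ for the coefficient of the word $v$ in $f(u)$, and put $\lambda(w)=[w]f(w)$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(a)] If $[v]f(u)\ne0$, then every fall of $u$ is a fall of $v$.
\item[(b)] If $\pi_iw=s_iw$, then $\lambda(s_iw)-\lambda(w)=[s_iw]f(w)$.
\item[(c)] Let $\gamma\omega\gamma'$ be a word, and let $W$ be the subposet formed by the letters of $\omega$. Then $[v]f_W(u)=[\gamma v\gamma']f(\gamma u\gamma')$ defines an endomorphism $f_W$ of $M(W)$.
\item[(d)] If $f$ is idempotent and $\lambda$ is constant, then $f$ is $0$ or the identity.
\end{itemize}
\end{lemma}
\begin{proof}
The image of $\pi_i$ is spanned by the words with a fall at $i$, which gives (a). For (b), take the coefficient of $s_iw$ in $f(s_iw)=\pi_if(w)$. For (c), the operators acting inside the factor $\omega$ preserve both the span of the words $\gamma u\gamma'$ and the span of all other words.

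For (d), the words other than the source $\sigma$ span the submodule generated by the elements $\pi_i\sigma$ with $i$ a rise of $\sigma$. By (a), $f$ preserves this submodule. It acts on the quotient by $\lambda(\sigma)$, so $\lambda(\sigma)\in\{0,1\}$. The rank of $f$ equals its trace, which is $\lambda(\sigma)\dim M(P)$.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $w=\gamma\omega\gamma'$ be a word. Suppose the letters of $\omega$ form two nonempty sets $L\prec U$, with no letter of $L$ comparable to a letter of $U$. Assume one of the following.
\begin{itemize}
\item The word $\gamma'$ begins with a letter $z$ such that $p\prec z\prec q$ for all maximal elements $p$ of $L$ and $q$ of $U$.
\item The word $\gamma$ ends with a letter $z$ such that $p\prec z\prec q$ for all minimal elements $p$ of $L$ and $q$ of $U$.
\end{itemize}
Then an exchange in $w$ of a letter of $L$ with a letter of $U$ does not change $\lambda$.
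\end{lemma}
\begin{proof}
Reversing $\le$, $\prec$ and all words, and replacing $\pi_i$ by $\pi_{n-i}$, interchanges the two hypotheses. So assume the first. Put $W=L\cup U$, $m=|W|$ and $g=f_W$. A word of $W$ ends in a letter of $U$ exactly when its last letter forms a fall with $z$. By Lemma~\ref{lem:basic}(a), $g$ preserves the span of the words ending in $U$.

The source $\sigma$ of $W$ lists $L$ before $U$. We claim that every word in $g(\sigma)$ does too. If not, let $j>|L|$ be the latest position occupied by a letter of $L$ in any word of $g(\sigma)$. Let $h=\pi_{m-1}\cdots\pi_j$, with $h=1$ if $j=m$.

On words of $g(\sigma)$ with a letter of $L$ in position $j$, the operator $h$ moves that letter to the end, and distinct words have distinct images. It sends each other word of $g(\sigma)$, and also $\sigma$, to $0$ or to a word ending in $U$. Then $g(h\sigma)=hg(\sigma)$ contains a word ending in $L$, a contradiction.

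It follows that every word in $g(u)$ has the letters of $L$ in the same set of positions as $u$. Indeed, this holds for $u=\sigma$. An exchange within $L$ or within $U$ changes none of these sets of positions, and an exchange between $L$ and $U$ changes all of them in the same way. Lemma~\ref{lem:basic}(b) completes the proof.
\end{proof}

\begin{proposition}\label{prop:connected}
If $P$ is a connected tame layered poset, then $M(P)$ is indecomposable.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:regular}, (M1) and Lemma~\ref{lem:basic}(d), it suffices to show that no exchange changes $\lambda$. Let $pq$ be a factor of a word $w$, with $p\prec q$ incomparable, and let $p$ lie in column $c$.

In each case below we choose a factor $\omega$ containing $pq$ and apply Lemma~\ref{lem:separate}. The set $L$ consists of the letters of $\omega$ in columns at most $c$, and $U$ consists of the rest. A saturated chain between two letters of $\omega$ stays in $\omega$. So $L$ and $U$ are incomparable provided that $\omega$ contains no covering pair joining columns $c$ and $c+1$.

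\emph{Case 1: $q$ is not in column $c+1$.} That column is nonempty, since $P$ is connected. Choose a letter $z$ of it that is nearest to $pq$ in $w$, and let $\omega$ consist of $pq$ and the letters between it and $z$. Then $\omega$ misses column $c+1$, and $L\prec z\prec U$.

\emph{Case 2: $q$ is in column $c+1$, and $p^-$ exists.} Let $z=p^-$, and let $\omega$ run from just after $z$ up to $q$. Then $L\prec z\prec U$. The only letter of column $c$ in $\omega$ is $p$, and each letter $v$ of column $c+1$ in $\omega$ has $v\le q$. A relation $p<v$ would give $p<q$, and a cover $v\lessdot p$ would make $p$ and $q$ comparable by (T1). So $L$ and $U$ are incomparable.

\emph{Case 3: $q$ is in column $c+1$, and $p$ is least in its column.} No letter of column $c$ is less than $q$. Let $z$ be the first letter of $w$ that is either $q^+$ or a letter of column $c$ greater than $q$.

Such a letter exists. If $q^+$ does not exist, then connectedness gives a cover between columns $c$ and $c+1$. It must have the form $v\lessdot u$ with $u$ in column $c$, and (T1) gives $q<u$.

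Let $\omega$ run from $p$ to just before $z$. Its only letter in column $c+1$ is $q$, and its letters in column $c$ are incomparable with $q$. So $L$ and $U$ are incomparable.

If $z=q^+$, then $L\prec z\prec U$. Otherwise $z$ covers $q$, and $z^-$ lies in $\omega$. By (T2), $z^-<z'<z$ for some $z'$ in column $c-1$, and $z'$ also lies in $\omega$. Hence no maximal element of $L$ is in column $c$, and the first hypothesis of Lemma~\ref{lem:separate} holds.
\end{proof}

\subsection{Induction products}

A module $N$ \emph{ends projectively} if $N\cong N'\boxtimes\bP$, where $\bP$ is an indecomposable projective module of positive degree. It \emph{begins projectively} if $N\cong\bP\boxtimes N'$. In both definitions we allow $N'$ to have degree $0$.

\begin{theorem}\label{thm:product}
Let $N_1,\dots,N_s$ be any indecomposable $0$-Hecke modules of positive degrees. Let $k$ be the number of $i$ such that $N_i$ ends projectively and $N_{i+1}$ begins projectively. Then $N_1\boxtimes\dots\boxtimes N_s$ is a direct sum of exactly $2^k$ indecomposable modules, which are pairwise nonisomorphic.
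\end{theorem}

We use the following operation. Sending some of the generators $\pi_j$ to scalars in $\{0,1\}$, and fixing the others, respects the relations of $H_n$. It therefore defines an algebra homomorphism $\phi$ onto the subalgebra generated by the remaining generators. The corresponding \emph{specialization} of a module $X$ is $\phi(H_n)\otimes_{H_n}X$. It is the largest quotient of $X$ on which the chosen generators act by the chosen scalars, and it is functorial in $X$.

Let $X=N_1\boxtimes\dots\boxtimes N_s$, and let $d_i$ be the sum of the degrees of $N_1,\dots,N_i$. For $\epsilon\in\{0,1\}^{s-1}$, specialize each $\pi_{d_i}$ to $\epsilon_i$. The map $h\otimes y\mapsto\phi(h)y$ identifies the result with $N_1\otimes\dots\otimes N_s$. So each $f\in\End\,X$ induces an endomorphism $f_\epsilon$ of this tensor product.

The endomorphism algebra $\bigotimes_i\End\,N_i$ of the tensor product is local. Hence $f_\epsilon$ has a single eigenvalue $\chi_f(\epsilon)$, and $f\mapsto\chi_f$ is an algebra homomorphism from $\End\,X$ to the functions on $\{0,1\}^{s-1}$.

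\begin{lemma}\label{lem:count}
If the image of $\chi$ has dimension $t$, then $X$ is a direct sum of $t$ pairwise nonisomorphic indecomposable modules. In particular $t\le2^{s-1}$, and the image is spanned by the $\chi_f$ with $f$ idempotent.
\end{lemma}
\begin{proof}
A nonzero summand of $X$ has a simple quotient, so it survives the specialization for some $\epsilon$. Thus $\ker\chi$ contains no nonzero idempotent, and is a nilpotent ideal. The image of $\chi$ is isomorphic to $\C^t$, so $\ker\chi$ is the radical of $\End\,X$. The assertions follow by lifting idempotents.
\end{proof}

The next argument is in the spirit of Higman's criterion for relative projectivity \cite{Hig}. It uses the simplest case of the Mackey decomposition, for which see \cite{JO}.

\begin{lemma}\label{lem:higman}
Let $N$ be indecomposable of degree $m\ge1$. If $N\boxtimes\one$ is decomposable, then $N$ ends projectively.
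\end{lemma}
\begin{proof}
We use induction on $m$. For $m=1$ we have $N=\one$, which is projective. Let $m>1$. By Lemma~\ref{lem:count}, $N\boxtimes\one$ has an idempotent endomorphism $g$ with $g_0=0$ and $g_1=\id_N$.

As an $H_m$-module, $N\boxtimes\one=(1\otimes N)\oplus N^+$, where
\[N^+=\bigoplus_{j=1}^m\pi_j\pi_{j+1}\cdots\pi_m\otimes N.\]
The generator $\pi_m$ commutes with $H_{m-1}$. So $h\otimes y\mapsto h\pi_m\otimes y$ is an isomorphism $H_m\otimes_{H_{m-1}}N\to N^+$.

The submodule $N^+$ is the kernel of the specialization $\pi_m\mapsto0$. Since $g_0=0$, the map $g$ sends $1\otimes N$ into $N^+$. Following it by the specialization $\pi_m\mapsto1$ gives $g_1=\id_N$. Hence $N$ is a summand of $N^+$. By the Krull--Schmidt theorem, $N$ is a summand of $N'\boxtimes\one$ for some indecomposable $N'$ of degree $m-1$.

If $N'\boxtimes\one$ is indecomposable, we are done. Otherwise $N'\cong N''\boxtimes\bP$ by induction. By (M3),
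\[N'\boxtimes\one\cong(N''\boxtimes\bP_1)\oplus(N''\boxtimes\bP_2)\]
with $\bP_1$ and $\bP_2$ indecomposable projective. The left side has at most two indecomposable summands by Lemma~\ref{lem:count}, so $N$ is one of the two terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $I$ be the set of indices counted by $k$. By Lemma~\ref{lem:count}, it suffices to show that the image of $\chi$ consists of all functions of the coordinates $\epsilon_i$ with $i\in I$.

If $i\in I$, then $N_i\boxtimes N_{i+1}$ is decomposable by (M3). So it has an idempotent endomorphism $g$ with $g_0=0$ and $g_1=\id$. Inducing $g$ to $X$ gives an endomorphism $f$ with $\chi_f(\epsilon)=\epsilon_i$. Hence the image contains all the stated functions.

Conversely, suppose that $\chi_f$ depends on $\epsilon_i$ for some idempotent $f$. After replacing $f$ by $\id-f$ if necessary, we have $f_\epsilon=0$ and $f_{\epsilon'}=\id$, where $\epsilon_i=0$, $\epsilon'_i=1$, and the other coordinates agree.

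For each $j\ne i$, specialize $\pi_{d_j}$ to $\epsilon_j$ (if $j<s$), and specialize the generators acting on $N_j$ to their values on some simple quotient of $N_j$. Only $\pi_{d_i}$ and the generators acting on $N_i$ remain. This specialization of $X$ is $(N_i\boxtimes\one)\otimes V$, where the nonzero vector space $V$ is the tensor product of the specializations of the other $N_j$.

Choose a basis of $V$. The endomorphism induced by $f$ is then a matrix over $\End(N_i\boxtimes\one)$. It becomes $0$ or $\id$ when $\pi_{d_i}$ is specialized to $0$ or $1$ respectively. So any diagonal entry $g$ has $g_0=0$ and $g_1=\id$. By Lemma~\ref{lem:count}, $N_i\boxtimes\one$ is decomposable, and by Lemma~\ref{lem:higman}, $N_i$ ends projectively.

The automorphism $\pi_j\mapsto\pi_{n-j}$ reverses induction products and preserves projectivity. So the same argument shows that $N_{i+1}$ begins projectively, and $i\in I$.
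\end{proof}

\subsection{Proof of the decomposition}

It remains to decide when the module of a connected poset begins or ends projectively.

\begin{lemma}\label{lem:cuts}
Let $P$ be regular with source $\sigma$.
\begin{itemize}
\item[(a)] If $j$ is a rise of $\sigma$, then $j$ is a rise of every word with the same set of first $j$ letters as $\sigma$.
\item[(b)] Cut $\sigma$ into factors at some of its rises, so that no factor contains a rising relation. Let $\xi$ be the sum of the coefficients of the words obtained by rearranging each factor. Then $\xi$ is a homomorphism onto the simple module on which $\pi_j$ acts by $0$ at the cuts and by $1$ elsewhere.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $w$ be such a word. Both $w_j$ and $\sigma_j$ are maximal among the first $j$ letters. If they differ, they are incomparable and $w_j$ comes first in $\sigma$. So $w_j\preceq\sigma_j$. Similarly $\sigma_{j+1}\preceq w_{j+1}$.

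(b) If $j$ is not a cut, then $\pi_j$ preserves the set of letters in each factor, and kills none of the words counted by $\xi$. If $j$ is a cut, then by (a) no word counted by $\xi$ appears in the image of $\pi_j$.
\end{proof}

\begin{proposition}\label{prop:prime}
Let $P$ be connected and regular, with $M(P)$ indecomposable. Then $M(P)$ begins projectively if and only if $P$ is a ribbon, and the same holds for ending projectively.
\end{proposition}
\begin{proof}
Ribbons give projective modules by (M3). For the converse, write $e(Q)$ for the number of words of a poset $Q$.

We first show that $M(P)$ is not a product $N\boxtimes N'$ with degrees $0<j<n$ and $n-j$. If it were, its specialization at $\pi_j\mapsto0$ would have dimension $e(P)/\binom nj>0$. Since $\sigma$ generates $M(P)$, position $j$ would be a rise of $\sigma$.

Let $S$ be the set of the first $j$ letters of $\sigma$. By Lemma~\ref{lem:cuts}(a), the words whose first $j$ letters do not form $S$ span a submodule containing $\pi_jM(P)$. Hence
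\[e(P)\ge\binom nj\,e(S)\,e(P\setminus S).\]
So every shuffle of a word of $S$ with a word of $P\setminus S$ is a word of $P$. This contradicts connectedness.

Therefore, if $M(P)$ begins or ends projectively, then $M(P)\cong M(Z')$ for a ribbon $Z'$. In particular $M(P)$ has only one simple quotient. Cut $\sigma$ at all its rises into factors $R_1,\dots,R_t$. Each factor is a chain of falling relations. By Lemma~\ref{lem:cuts}(b) and the uniqueness of the simple quotient, the source of $Z'$ has the same rises as $\sigma$, and there is a rising relation from $R_i$ to $R_{i+1}$ for every $i$. Thus $\min R_i<\max R_{i+1}$.

These relations and the chains $R_i$ generate a poset $Z$ that is isomorphic to $Z'$ as an unlabelled poset. Every relation of $Z$ holds in $P$, and $e(Z)=e(P)$, so $P=Z$. The only relation from $R_i$ to $R_{i+1}$ is therefore $\min R_i<\max R_{i+1}$, and it must be rising. So $\prec$ increases along the path forming the Hasse diagram of $P$, and $P$ is a ribbon.
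\end{proof}

\begin{corollary}\label{cor:reduction}
Let $P$ be a regular poset with components $P_1\prec\dots\prec P_s$. Let $k$ be the number of $i$ such that $P_i$ and $P_{i+1}$ are both ribbons. If every $M(P_i)$ is indecomposable, then $M(P)$ has exactly $2^k$ indecomposable summands, which are pairwise nonisomorphic. In particular, $M(P)$ is indecomposable if and only if every $M(P_i)$ is indecomposable and $k=0$.
\end{corollary}
\begin{proof}
Combine (M2), Theorem~\ref{thm:product} and Proposition~\ref{prop:prime}. If some $M(P_i)$ is decomposable, then so is $M(P)$ by (M2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:module}, $\bR^E_\ab\cong M(P_E)$. The components of $P_E$ are tame by Lemma~\ref{lem:tame}(c), so their modules are indecomposable by Proposition~\ref{prop:connected}. Corollary~\ref{cor:reduction} and Lemma~\ref{lem:ribbon} show that $M(P_E)$ has exactly $2^k$ indecomposable summands, which are pairwise nonisomorphic.

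By (M2) and (M3), $M(P_E)$ is the direct sum of the $2^k$ nonzero modules listed in (1). Each of them is therefore indecomposable. Part (2) follows from (1) and Proposition~\ref{prop:simple}.
\end{proof}

\subsection{Other skew modules}

Let $\mathbf S$ be the skew module of \cite[Theorem 9.8]{TvW} whose diagram is that of $\ab$. In their convention, the compositions indexing it are the reversals of $\alpha$ and $\beta$. Its basis is $\SYRT(\ab)$ with each entry $i$ replaced by $n+1-i$, and it is the direct sum of submodules $\mathbf S^E$ spanned by the classes.

\begin{corollary}
Each $\mathbf S^E$ has exactly $2^k$ indecomposable summands, with $k$ as in Theorem~\ref{thm:main}. The module $\mathbf S$ is indecomposable if and only if $\ab$ is simple and $k=0$.
\end{corollary}
\begin{proof}
Identify the basis of $\mathbf S^E$ with the words of $P_E$. The generator $\pi_{n-i}$ fixes a word if $i$ is a rise, kills it if $i$ is a fall between comparable letters, and otherwise acts by $s_i$. After each word is multiplied by its sign, this is the transpose of $1-\pi_i$ on $M(P_E)$. So $\mathbf S^E$ is a twisted dual of $\bR^E_\ab$, as was shown for straight shapes in \cite{JKLO}. Twisting and dualizing preserve direct sum decompositions.
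\end{proof}

Now let $\lambda/\mu$ be a skew Young diagram in English notation. Order its cells in the usual way, and label them from right to left along each row, starting at the top. The module $X_{\lambda/\mu}$ of \cite{KLO} is isomorphic to the module of this labelled poset. The next result proves the indecomposability conjecture of that paper.

\begin{corollary}
The module $X_{\lambda/\mu}$ has exactly $2^k$ indecomposable summands, where $k$ is the number of pairs of consecutive connected components of $\lambda/\mu$ that are both ribbons. In particular, it is indecomposable if and only if there is no such pair.
\end{corollary}
\begin{proof}
The poset is layered, with the rows of the diagram as its columns. Every cover between two of them is rising, so the poset is tame. Apply Proposition~\ref{prop:connected} and Corollary~\ref{cor:reduction}.
\end{proof}

Corollary~\ref{cor:reduction} leaves open which connected regular posets have indecomposable modules. Call a subset \emph{autonomous} if each letter outside it has the same order relation to all of its members. In Theorem~\ref{thm:main}, every splitting of a class comes from an autonomous subset whose module has a proper projective summand. The following example shows that this is not true of all weak Bruhat interval modules.

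\begin{example}\label{ex:exotic}
Let $P$ have letters $1\prec\dots\prec6$ and covers
\[2<1,\qquad 2<3,\qquad 4<3,\qquad 3<6,\qquad 5<6.\]
It is regular and connected, and has $33$ words. Its only nonempty autonomous subsets are the singletons and $P$. The source $\sigma=214356$ satisfies
\[\pi_1\sigma=\pi_3\sigma=\sigma,\qquad \pi_5\sigma=\pi_5\pi_4\sigma=\pi_2\pi_3\pi_1\pi_2\sigma=0.\]

These five relations define $M(P)$. Indeed, the permutations $g$ for which $\pi_g$ acts on $\sigma$ only by exchanges form a lower interval in weak order. A minimal permutation outside this interval has a single left descent, and is determined by the covering pair at which it is stopped. The five covers give the five relations, so the module they define has dimension at most $33$.

Direct substitution shows that
\[y=215436-524136+524316-524361\]
satisfies the same relations. So $\sigma\mapsto y$ defines an endomorphism $f$. Consider the two maps $\xi$ of Lemma~\ref{lem:cuts}(b) given by the factorizations $21|43|5|6$ and $21|435|6$. They take the values $0$ and $1$ on $y$, respectively. Thus $f$ is neither invertible nor nilpotent, and $M(P)$ is decomposable.

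The five relations also show that these are the only simple quotients of $M(P)$. Their projective covers have dimensions $35$ and $40$, so $M(P)$ has no projective summand.
\end{example}

\end{document}
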